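\documentclass[12pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thmb}{Theorem}
\renewcommand{\thethmb}{\Alph{thmb}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\VVV}{\mathscr{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Isogenies and unirationality of degree $1$ del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

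\begin{abstract}
We construct unirational birationally superrigid del Pezzo fibrations $X\to\PP^1$ of degree $1$ with monodromy group $W(E_8)$ and with $(-K_X)^3$ equal to any negative even number. The construction applies to fibrations that contain a constant anticanonical elliptic curve: every isogeny of this curve gives a dominant rational map onto another such fibration. We also determine which fibrations arise in this way, and deduce a sufficient condition for unirationality that does not involve $(-K_X)^3$.
\end{abstract}

\maketitle

\section*{Introduction}

A rationally connected complex threefold is birational to a Fano variety, to a conic bundle, or to a del Pezzo fibration over $\PP^1$. To study the last class one first looks for a good model of the fibration. Such models were constructed by Corti \cite{Corti} in degree at least $2$. In degree $1$, Gorenstein models are due to Loginov \cite{Loginov}, and terminal ones to Abban, Fedorchuk and Krylov \cite{AFK}. Given a model, one asks whether it is rational or at least unirational.

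For rationality there is an effective method. Pukhlikov \cite{Pukhlikov} proved that a sufficiently twisted non-singular fibration of degree $1$ is birationally superrigid, and Krylov, Okada, Paemurru and Park \cite{KOPP} extended this to $cA_1$ singularities. For unirationality the picture depends on the degree $d$ and on the monodromy group, that is, on the Galois action on the Picard lattice of the generic fiber.
\begin{itemize}
\item
If $d\geq 2$, the fibration is unirational, by the density of sections \cite{KMM} and the Segre--Manin construction \cite{Manin}.
\item
If $d=1$ and the generic fiber has Picard number greater than $1$, the fibration is unirational by the work of Koll\'ar and Mella \cite{KM}.
\item
If $d=1$ and the Picard number is $1$, the question is open. The first examples with a unirational generic fiber were found by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}. In their construction the monodromy acts reducibly or through the symmetric group $\mathfrak S_9$, so it is never the whole Weyl group $W(E_8)$. Prokhorov \cite{Prokhorov} proved that singular double Veronese cones are unirational. Their pencils of hyperplane sections give fibrations with $(-K_X)^3=4$, which are not birationally rigid.
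\end{itemize}

We show that maximal monodromy, arbitrarily strong twisting and superrigidity, taken together, do not prevent unirationality.

\begin{thmb}
\label{thm-A}
There are Mori fiber spaces $X_h\to\PP^1$, $h=1,2,\ldots$, fibered in del Pezzo surfaces of degree $1$, such that
\begin{enumerate}
\item\label{A1}
$X_h$ is unirational,
\item\label{A2}
$X_h$ is Gorenstein, $(-K_{X_h})^3=6-2h$, and every singular fiber has exactly one singular point, which is a node,
\item\label{A3}
the monodromy representation does not depend on $h$, and its image is $W(E_8)$,
\item\label{A4}
for $h\geq4$ the $X_h$ are birationally superrigid and pairwise non-birational, and the groups $\operatorname{Bir}X_h=\operatorname{Aut}X_h$ are finite.
\end{enumerate}
\end{thmb}

The other two results concern fibrations \emph{with boundary $F$}. This means that a fixed elliptic curve $F$ is an anticanonical curve of every fiber. The \emph{height} $h$ of such a fibration is given by $(-K_X)^3=6-2h$. We call the fibration \emph{simple} if its monodromy group is $W(E_8)$ and every non-trivial local monodromy is a reflection; see \S\ref{sec-1} for the precise definitions.

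\begin{thmb}
\label{thm-B}
Let $X$ be a simple fibration of height $h$ with boundary $F$, and let $F\to F'$ be an isogeny of degree $n$. Then there are a simple fibration $X'$ of height $nh$ with boundary $F'$, with the same monodromy representation as $X$, and a dominant rational map $X\dashrightarrow X'$ over $\PP^1$ of degree $n^2$.
\end{thmb}

In \S\ref{sec-6} we attach to a simple fibration a primitive sublattice of rank $2$ in a unimodular symplectic lattice. The absolute value of its Pfaffian is called the \emph{primitive height}.

\begin{thmb}
\label{thm-C}
Let $X$ be a simple fibration of primitive height $h_0$, and let $b$ be the number of its fibers with non-trivial local monodromy. Then
\begin{enumerate}
\item\label{C1}
$X$ is dominated over $\PP^1$ by a simple fibration of height $h_0$,
\item\label{C2}
if $h_0=1$ and $b\neq60$, then $X$ is unirational,
\item\label{C3}
one has $b\geq18$, and if $b=18$ then $X$ is unirational. The case $b=18$ occurs in every height.
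\end{enumerate}
\end{thmb}

These results fall short of a solution of the general problem. The threefolds $X_h$ are singular, and we prove that they are unirational over $\CC$, not that their generic fibers are unirational over $\CC(\PP^1)$.

The map in Theorem \ref{thm-B} sends a genus one fibration to its Jacobian. This way of proving unirationality goes back to Dolgachev and Gross \cite{DG} and is the method of \cite{CLOP}. We apply it to a Halphen pencil, which has a multiple fiber; see \cite[Ch.~V]{CD} and \cite{HL} for the classical geometry of such pencils. The multiple fiber is what allows the monodromy to remain maximal. The description of del Pezzo fibrations by Weyl group covers and their cohomology is due to Kanev \cite{Kanev}, Friedman, Morgan and Witten \cite{FMW}, and Curio and Donagi \cite{CuD}.

The paper is arranged as follows. In \S\ref{sec-1} we put a fibration with boundary into a normal form, and in \S\ref{sec-2} we reconstruct it from its period map. Theorem \ref{thm-B} is proved in \S\ref{sec-3}. In \S\ref{sec-4} we check birational rigidity. In \S\ref{sec-5} we choose a suitable fibration of height $1$ and prove Theorem \ref{thm-A}. Theorem \ref{thm-C} is proved in \S\ref{sec-6}.

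\section{Preliminaries}
\label{sec-1}

The ground field is $\CC$, and $K=\CC(\PP^1)$. We write $\Lambda$ for the root lattice $E_8$, identified with its dual, and $W$ for its Weyl group, which is the full isometry group of $\Lambda$. Recall that $W$ is transitive on the roots and acts irreducibly on $\Lambda\otimes\CC$. Let $F$ be an elliptic curve with origin $o$ and equation
\[
y^2=x^3+f_0t^4x+g_0t^6\qquad\text{in }\PP(1,2,3).
\]

\begin{defin}
An \emph{$F$-pair} over a field $k\supset\CC$ is a del Pezzo surface $S$ of degree $1$ over $k$ with at worst Du Val singularities, together with an embedding of $F_k$ as an anticanonical divisor such that $-K_S|_{F_k}\sim o$. Isomorphisms of $F$-pairs are required to be the identity on $F_k$.
\end{defin}

\begin{defin}
A \emph{fibration with boundary $F$} is a flat projective morphism $\pi\colon X\to\PP^1$ with smooth generic fiber, together with a Cartier divisor $D\subset X$ identified with $F\times\PP^1$ over $\PP^1$, such that $D$ makes every fiber an $F$-pair.

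Let $N$ be the class of a fiber. There is a unique integer $h$ such that $H=D+hN$ restricts on $D$ to the class of $\{o\}\times\PP^1$. It is called the \emph{height} of $X$.
\end{defin}

The singularities of such an $X$ are isolated and compound Du Val, hence terminal and Gorenstein. Let $S$ be the generic fiber. The orthogonal complement of $K_S$ in $\Pic S_{\bar K}$ is $\Lambda$, up to the sign of the form. This gives the \emph{monodromy representation} $\rho\colon\Gal(\bar K/K)\to W$.

\begin{defin}
A connected Galois cover $p\colon C\to\PP^1$ with group $W$ is \emph{simple} if every non-trivial inertia group is generated by a reflection. A fibration with boundary is \emph{simple} if $\rho$ is surjective and the corresponding cover, called the \emph{cameral cover}, is simple.
\end{defin}

By the Picard--Lefschetz formula, the local monodromy around a fiber with one node is a power of a reflection. So a fibration is simple if $\rho$ is surjective and no fiber has more than one singular point or a singularity worse than a node. We express the last condition by saying that the fibers have \emph{at most one node}.

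Consider in $\PP(1,1,2,3)$ the equations
\begin{equation}
\label{eq-normal}
y^2=x^3+f(t,u)x+g(t,u),\qquad f=\sum_{i=0}^4f_it^{4-i}u^i,\quad g=\sum_{j=0}^6g_jt^{6-j}u^j .
\end{equation}
Fix a line in $\CC^2$ complementary to the vector $(4f_0,6g_0)$. We say that \eqref{eq-normal} is in \emph{normal form} if $(f_1,g_1)$ lies on this line. Such an equation has nine free coefficients $v=(v_1,\ldots,v_9)$. Under rescaling of $u$ they have the weights
\[
(w_1,\ldots,w_9)=(1,2,2,3,3,4,4,5,6).
\]
Let $P_F$ be the weighted projective space with these coordinates.

The surface \eqref{eq-normal} fails to be Du Val exactly when $f$ and $g$ vanish to orders at least $4$ and $6$ at the same point. This means that $f=f_0(t+cu)^4$ and $g=g_0(t+cu)^6$ for some $c$. In normal form it happens only for $v=0$. Thus every $v\ne0$ defines an $F$-pair, with $F=\{u=0\}$.

\begin{lem}
\label{lem-normal}
An $F$-pair over $k$ has an equation in normal form, unique up to rescaling of $u$. A fibration of height $h$ with boundary $F$ is given by such an equation with coefficients $v_i\in H^0(\PP^1,\OOO(w_ih))$ that have no common zero. Conversely, such sections define a fibration of height $h$ with boundary $F$ if the generic fiber is smooth.
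\end{lem}

\begin{proof}
Locally on the base, the algebra $\bigoplus_m\pi_*\OOO_X(mH)$ has generators $t,u,x,y$ of degrees $1,1,2,3$ and one relation of degree $6$; see \cite[\S\S5--6]{Loginov}. We take for $u$ a generator of $\pi_*\OOO_X(H-D)=\OOO(h)$, and for $t,x,y$ lifts of the coordinates on $F$. Completing the square and the cube changes $y$ and $x$ by multiples of $u$ and gives \eqref{eq-normal}. The substitution $t\mapsto t+cu$ adds $c(4f_0,6g_0)$ to $(f_1,g_1)$, so exactly one $c$ gives a normal form.

These normalizations determine $y$, $x$ and $t$ uniquely. Hence the local equations glue, and the coefficients of weight $w$ are sections of $\OOO(wh)$. The same argument works over a field, and the converse is immediate.
\end{proof}

Put $A_F=\Hom(\Lambda,F)=\Lambda\otimes F$. Let $S$ be an $F$-pair over an algebraically closed field. Identify $\Lambda$ with the orthogonal complement of the canonical class on the minimal resolution of $S$. Restriction of line bundles to $F$ gives a point $\omega\in A_F$, the \emph{period} of $S$, which is well defined up to $W$. We use the following form of the Torelli theorem.

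\begin{thm}[\cite{Looijenga}, \cite{Merindol}, see also \cite{FMW}]
\label{thm-torelli}
The period induces an isomorphism $P_F\simeq A_F/W$. The roots $\alpha\in\Lambda$ with $\omega(\alpha)=0$ form the root system of the singularities of $S$.
\end{thm}

We denote by $q\colon A_F\to P_F$ the resulting quotient map.

\section{Period maps}
\label{sec-2}

Write $F=\CC/\Gamma$. On $H_1(A_F,\ZZ)=\Lambda\otimes\Gamma$ there is a unimodular alternating form $\Theta_F$, the product of the form on $\Lambda$ and the intersection form on $\Gamma$. It is the class of a principal polarization.

For a root $\alpha$, let $s_\alpha$ be the corresponding reflection. Some vector of $\Lambda$ has product $1$ with $\alpha$. Hence the fixed locus of $s_\alpha$ on $A_F$ is
\begin{equation}
\label{eq-mirror}
\{\omega\mid\omega(\alpha)=0\}=\Hom(\Lambda/\ZZ\alpha,F)\simeq F^7 .
\end{equation}
In particular, this locus is connected, and $0$ is the only point of $A_F$ fixed by $W$.

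\begin{lem}
\label{lem-theta}
There is a $W$-linearized line bundle $\LLL$ on $A_F$ with $c_1(\LLL)=\Theta_F$ such that
\begin{enumerate}
\item
the map $q$ is given by invariant sections $\theta_i\in H^0(A_F,\LLL^{w_i})$ with no common zero,
\item
every reflection acts trivially on the fibers of $\LLL$ over its fixed points.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P^\circ\subset P_F$ be the open set where the weights of the non-zero coordinates have no common divisor. Its complement has codimension $4$, and $\OOO(1)$ is invertible on $P^\circ$. Since $q$ is finite and $A_F$ is smooth, the pull-back of this bundle extends to a $W$-linearized line bundle $\LLL$ on $A_F$. The $v_i$ pull back to invariant sections $\theta_i$. We have $\LLL^{60}=q^*\OOO(60)$, and the sections $v_i^{60/w_i}$ generate $\OOO(60)$. This gives (1).

A reflection acts on the fibers of $\LLL$ over the connected divisor \eqref{eq-mirror} by a constant sign. Over $q^{-1}(P^\circ)$ this sign is $+1$, which gives (2).

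By Schur's lemma, every $W$-invariant alternating form on $\Lambda\otimes\Gamma$ is proportional to $\Theta_F$. The bundle $\LLL$ is ample, and
\[
c_1(\LLL)^8=\frac{|W|}{w_1\cdots w_9}=\frac{696729600}{17280}=8!=\Theta_F^8 .
\]
Hence $c_1(\LLL)=\Theta_F$.
\end{proof}

Let $X$ be a simple fibration with cameral cover $C$. The period of its generic fiber satisfies $\sigma(\omega)=\rho(\sigma)\omega$ for $\sigma\in\Gal(\bar K/K)$. It is therefore a $W$-equivariant morphism $\omega\colon C\to A_F$, which we call the \emph{period map}. It is non-zero because the generic fiber is smooth.

\begin{proposition}
\label{prop-dictionary}
Let $p\colon C\to\PP^1$ be a simple cover, and let $\omega\colon C\to A_F$ be a non-zero $W$-equivariant morphism.
\begin{enumerate}
\item\label{D1}
There is a simple fibration $X(\omega)$ with boundary $F$, cameral cover $C$ and period map $\omega$.
\item\label{D2}
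Every fibration with these data has height $\deg(\omega^*\Theta_F)/|W|$, and this number is positive.
\item\label{D3}
Every $F$-pair over $K$ with period $\omega$ is isomorphic over $K$ to the generic fiber of $X(\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\omega$ is not constant, since $W$ fixes only $0$. Regard it as a point of $A_F(\bar K)$. By equivariance its stabilizer in $W$ is a normal subgroup. A non-trivial normal subgroup has no invariants in $\Lambda$, hence only finitely many fixed points in $A_F$. So the stabilizer is trivial. Moreover, $\omega$ kills no root: otherwise, by equivariance, it would kill all of them.

By Lemma \ref{lem-theta}, the inertia groups of $p$ act trivially on the fibers of $\omega^*\LLL$. Hence $\omega^*\LLL=p^*\OOO(h)$, as a linearized bundle, for some $h$. The sections $\omega^*\theta_i$ descend to sections $v_i$ of $\OOO(w_ih)$ with no common zero. These define a family of $F$-pairs $X(\omega)$ whose generic fiber has period $\omega$. This fiber is smooth by Theorem \ref{thm-torelli}. As $\omega$ has trivial stabilizer, the identity $\sigma(\omega)=\rho(\sigma)\omega$ shows that the cameral cover is $C$. This proves \eqref{D1}.

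For any fibration of height $h$ with period map $\omega$, the map $v\colon\PP^1\to P_F$ pulls $\OOO(60)$ back to $\OOO(60h)$, and $v\circ p=q\circ\omega$. Comparing degrees gives \eqref{D2}.

Let $v\in K^9$ be the normal form of an $F$-pair $S$ with period $\omega$. The stabilizer of $v$ in $\mathbb G_m$ acts faithfully on $S_{\bar K}$ and fixes $F$ pointwise, so it fixes $\omega$. The automorphism group of a smooth del Pezzo surface of degree $1$ acts faithfully on $\Lambda$. Hence this stabilizer is trivial. Two such vectors $v,v'\in K^9$ therefore differ by a unique $\lambda\in\bar K^*$, and uniqueness gives $\lambda\in K$. This proves \eqref{D3}.
\end{proof}

\section{Isogenies}
\label{sec-3}

The next proposition computes the period of the Jacobian of a Halphen pencil. The curve $F$ is constant, so all its torsion points are defined over $K$. This is why the construction needs no extension of $K$.

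\begin{proposition}
\label{prop-halphen}
Let $S$ be a smooth $F$-pair over $K$ with period $\omega$ and monodromy group $W$. Let $\tau\in F$ be a point of order $n\geq2$, and let $\varphi\colon F\to F'=F/\langle\tau\rangle$ be the quotient map. Then there are a smooth $F'$-pair $S'$ over $K$ with period $\varphi\circ\omega$ and a dominant rational map $S\dashrightarrow S'$ over $K$ of degree $n^2$.
\end{proposition}

\begin{proof}
As in the proof of Proposition \ref{prop-dictionary}, the point $\omega$ is not constant. So $\varphi\circ\omega\neq0$, and by equivariance $\varphi\circ\omega$ kills no root.

\emph{Step 1: the pencil.} Let $Y\to S$ be the blow-up of $\tau$, with exceptional curve $E$. Let $F_Y\in|-K_Y|$ be the strict transform of $F$. Its normal bundle $\nu=\OOO_F(o-\tau)$ has order exactly $n$. Since $H^1(Y,\OOO_Y)=0$, the sequences
\[
0\longrightarrow\OOO_Y((j-1)F_Y)\longrightarrow\OOO_Y(jF_Y)\longrightarrow\nu^j\longrightarrow0
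\]
show that $h^0(jF_Y)=1$ for $0\le j<n$, and that $|nF_Y|$ is a pencil without base points. It defines a genus one fibration $r\colon Y\to\PP^1_K$ with $r^*(0)=nF_Y$.

All the other geometric fibers are integral. Indeed, $K_Y^\perp=\Lambda\oplus\ZZ K_Y$. A component of a reducible fiber would be a $(-2)$-curve disjoint from $F_Y$. Its class would be $\alpha+jK_Y$ for a root $\alpha$. Restricting to $F_Y$ gives $\omega(\alpha)+j\tau=0$, which we have excluded. If a fiber other than $nF_Y$ has multiplicity $m$, then its reduction has class $-(n/m)K_Y$ and is disjoint from $F_Y$. Then $\nu^{n/m}$ is trivial, so $m=1$.

\emph{Step 2: the Jacobian.} Let $J\to\PP^1_K$ be the relatively minimal Jacobian fibration of $Y$. To find its fiber $J_0$ over $r=0$, let $\widetilde Y$ be the normalization of the base change of $Y$ by $r=\tilde r^{\,n}$. Near $F_Y$ the function $r$ is locally a unit times an $n$-th power. So $\widetilde Y\to Y$ is \'etale there. The fiber $\widetilde F$ of $\widetilde Y$ over $\tilde r=0$ is the \'etale $\mu_n$-cover of $F_Y$ defined by $\nu$, a smooth geometrically connected curve of genus one.

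The group $\mu_n$ acts on $\widetilde F$ freely, hence by translations, hence trivially on its first cohomology. Thus the local monodromy of $J$ at $r=0$ is trivial, the fiber $J_0$ is smooth, and $J_0=\Pic^0\widetilde F$. The pull-back
\[
F_K=\Pic^0F_Y\longrightarrow\Pic^0\widetilde F=J_0
\]
is defined over $K$, and its kernel is generated by $\nu$. We use it to identify $J_0$ with $F'_K$, so that the pull-back becomes $\varphi$.

Over $r\neq0$ the fibrations $Y$ and $J$ are isomorphic \'etale locally on the base. Hence all geometric fibers of $J$ are integral, and $J$ has the same Euler number as $Y$, namely $12$. So $J$ is a geometrically rational elliptic surface. Contracting its zero section gives a smooth del Pezzo surface $S'$ of degree $1$, and $J_0$ makes it an $F'$-pair.

The curve $E$ has degree $n$ on the fibers of $r$. On the generic fiber of $r$, the formula $P\mapsto[nP-E]$ defines a morphism of degree $n^2$ onto the Jacobian. This is the required map $S\dashrightarrow S'$.

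\emph{Step 3: the period.} By Step 1, the classes of the vertical divisors on $Y_{\bar K}$ form the group $\ZZ K_Y$. By Tsen's theorem, every point of $J(\bar K(r))$ is represented by a divisor on the generic fiber of $Y_{\bar K}$. Restriction to the generic fibers of $Y$ and of $J$ therefore gives Galois equivariant isomorphisms
\[
\Lambda=K_Y^\perp/\ZZ K_Y\ \simeq\ J(\bar K(r))\ \simeq\ K_{S'}^\perp .
\]
The intersection forms on the two ends are definite, unimodular and invariant under the Galois action, whose image is $W$. By Schur's lemma the composition is an isometry.

Let $\lambda\in\Lambda$, and let $\lambda'\in K_{S'}^\perp$ correspond to it. Then $\lambda'|_{J_0}$ is the value at $r=0$ of the section of $J$ defined by $\lambda$. We compute this value on the smooth family $\widetilde Y$. It is the restriction to $\widetilde F$ of the pull-back of $\lambda$, that is, $\varphi(\omega(\lambda))$. So the period of $S'$ is $\varphi\circ\omega$.
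\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $\omega\colon C\to A_F$ be the period map of $X$, and let $\varphi\colon F\to F'$ be the isogeny. Put $X'=X(\varphi\circ\omega)$. The induced map $A_F\to A_{F'}$ pulls $\Theta_{F'}$ back to $n\Theta_F$. So $X'$ has height $nh$ by Proposition \ref{prop-dictionary}\eqref{D2}.

Every isogeny is a composition of cyclic ones, so to construct the map we may assume that $\varphi$ is cyclic. Proposition \ref{prop-halphen} then gives a map of degree $n^2$ from the generic fiber of $X$ to an $F'$-pair with period $\varphi\circ\omega$. By Proposition \ref{prop-dictionary}\eqref{D3}, this pair is the generic fiber of $X'$.
\end{proof}

\section{Birational rigidity}
\label{sec-4}

A Mori fiber space is \emph{birationally superrigid} if every birational map from it to a Mori fiber space induces a birational map of the bases and an isomorphism of the generic fibers.

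\begin{thm}[{\cite[Theorem 1.6]{KOPP}}]
\label{thm-kopp}
Let $X\to\PP^1$ be a Mori fiber space whose general fiber is a del Pezzo surface of degree $1$. Suppose that $X$ has only $cA_1$ singularities and that $K_X^2$ is not in the interior of $\overline{\operatorname{NE}}(X)$. Then $X$ is birationally superrigid.
\end{thm}

\begin{proposition}
\label{prop-rigid}
A simple fibration $X$ of height $h$ is a Mori fiber space, and $(-K_X)^3=6-2h$. If $h\geq4$ and the fibers have at most one node, then $X$ is birationally superrigid.
\end{proposition}

\begin{proof}
The fibers are integral, and the Picard group of the generic fiber is generated by its canonical class. So the class group of $X$ is generated by the Cartier divisors $D$ and $N$. Since $X$ is terminal, it is a Mori fiber space.

Adjunction on $D=F\times\PP^1$ gives
\[
-K_X=D+2N=H+(2-h)N .
\]
We have $H^2\cdot N=1$ and $H^2\cdot D=0$, so $H^3=h$. It follows that
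\[
(-K_X)^3=6-2h,\qquad K_X^2\cdot H=4-h .
\]
The divisor $H=D+hN$ is nef, because $h>0$ and $H|_D$ is nef. A non-zero nef class is positive on the interior of $\overline{\operatorname{NE}}(X)$. Hence for $h\geq4$ the class $K_X^2$ is not in this interior. If the fibers have at most one node, then the singularities of $X$ are of type $cA_1$, and Theorem \ref{thm-kopp} applies.
\end{proof}

The following lemma expresses the stability of nodal Weierstrass equations, cf.\ \cite{Miranda}.

\begin{lem}
\label{lem-unique}
Let $X$ and $X'$ be fibrations with boundary whose fibers have at most one node. Then every $K$-isomorphism of their generic fibers, whether or not it respects the boundaries, extends to an isomorphism $X\simeq X'$.
\end{lem}

\begin{proof}
We work over a local ring $R$ of $\PP^1$ with uniformizer $s$. Write $X$ and $X'$ in Weierstrass form, with binary forms $f,g$ and $f',g'$ over $R$. After rescaling all four coordinates, the isomorphism fixes $x,y$ and acts on $t,u$ by a matrix $T\in\operatorname{GL}_2(K)$. Changing the coordinates on both sides by elements of $\operatorname{GL}_2(R)$, we may assume that $T=\operatorname{diag}(s^a,s^c)$ with $a\geq c$. Then
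\[
f_i'=s^{a(4-i)+ci}f_i,\qquad g_j'=s^{a(6-j)+cj}g_j .
\]
Suppose that $(a,c)\neq(0,0)$. If $a+c\geq0$, then modulo $s$ we get $u^2\mid f'$ and $u^3\mid g'$. If $a+c<0$, then modulo $s$ we get $t^2\mid f$ and $t^3\mid g$. In both cases one of the special fibers has a singular point with quadratic part $y^2$, which is not a node. Hence $T\in\operatorname{GL}_2(R)$.
\end{proof}

\section{Fibrations of height $1$}
\label{sec-5}

Let $X$ be a fibration of height $1$ with boundary $F$. In its equation, $f_i$ and $g_j$ are forms of degrees $i$ and $j$ in the coordinates $s_0,s_1$ on $\PP^1$. Consider the hypersurface
\[
V=\Big\{y^2=x^3+x\sum f_i(s_0,s_1)t^{4-i}+\sum g_j(s_0,s_1)t^{6-j}\Big\}\subset\PP(1,1,1,2,3).
\]
It is smooth along the curve $F=\{s_0=s_1=0\}$, and $V\setminus F\simeq X\setminus D$. Hence $V$ is terminal. A terminal sextic of this form is called a \emph{double Veronese cone}.

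\begin{thm}[{\cite{Prokhorov}}]
\label{thm-prokhorov}
Every singular double Veronese cone is unirational.
\end{thm}

Thus a singular fibration of height $1$ is unirational. We need one that stays nodal after all the isogenies that we apply. For each $h\geq1$ fix an isogeny $\varphi_h\colon F\to F_h$ of degree $h$, with $\varphi_1=\operatorname{id}$. Let $Z_h\subset P_F$ be the image of the set of $\omega\in A_F$ such that $\varphi_h\circ\omega$ kills two non-proportional roots. It is closed of codimension $2$.

\begin{proposition}
\label{prop-start}
There is a singular simple fibration $X_1$ of height $1$ with boundary $F$ whose classifying map $\PP^1\to P_F$ avoids all the $Z_h$.
\end{proposition}

\begin{proof}
Let $U=\{v_1\neq0\}\simeq\mathbb A^8$ be the first chart of $P_F$, and let $U'\subset U$ be the open set over which $q$ is \'etale. Choose vectors $v^0,v^\infty\in\CC^9\setminus0$ whose classes lie outside all the $Z_h$. We take $v^0$ over the image of the divisor \eqref{eq-mirror}, and $v^\infty$ over $U'$. The surface defined by $v^0$ has exactly one node. This node is not on $F$, so $u\neq0$ there.

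Let $T$ be the space of tuples of polynomials $v_i(s)$ of degree at most $w_i$ such that
\begin{itemize}
\item
the constant term of $v_i$ is $v_i^0$, and the coefficient of $s^{w_i}$ is $v_i^\infty$,
\item
the derivative of the equation \eqref{eq-normal} with respect to $s$ vanishes at the node of the fiber $s=0$.
\end{itemize}
The second condition expresses the coefficient of $s$ in $v_9=g_6$ linearly through the coefficients of $s$ in the other $v_i$. So $T$ is an affine space. The same condition makes the total space singular.

The polynomial $v_1(s)$ is the same for all members of $T$. Let $s_*$ be its zero, and put $B=\mathbb A^1\setminus\{0,s_*\}$. For a fixed $s\neq0$, the affine map
\[
T\longrightarrow\CC^8,\qquad v\longmapsto(v_2(s),\ldots,v_9(s))
\]
is surjective: one can vary the coefficients of $s$ in $v_2,\ldots,v_8$, and the coefficient of $s^2$ in $v_9$. Hence the evaluation map
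\begin{equation}
\label{eq-ev}
T\times B\longrightarrow U\times B
\end{equation}
is an affine bundle. The preimage of $Z_h$ has codimension at least $2$ in $T\times B$, so it does not dominate $T$. If $s_*\neq0$, the value of a general member at $s_*$ is a general point of the hyperplane $v_1=0$. Therefore a very general member of $T$ has no common zero and avoids all the $Z_h$. Since it avoids $Z_1$, its fibers have at most one node.

It remains to show that the monodromy group of a general member is $W$. Consider
\[
\mathcal C=\{(v,s,a)\in T\times\PP^1\times q^{-1}(U')\mid s\neq s_*,\ [v(s)]=q(a)\}.
\]
It is finite and \'etale over an open subset of $T\times\PP^1$. By \eqref{eq-ev}, its dense open part with $s\in B$ is an affine bundle over $q^{-1}(U')\times B$. So $\mathcal C$ is irreducible. The smooth morphism $\mathcal C\to T$ has a section, given by $s=\infty$ and any point $a$ over $[v^\infty]$. Hence its general fiber is irreducible. This means that the Galois orbit of the period of the generic fiber has $|W|$ elements, so $\rho$ is surjective.
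\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Take $X_1$ from Proposition \ref{prop-start}, let $\omega$ be its period map, and put $X_h=X(\varphi_h\circ\omega)$ for $h\ge2$. By Theorem \ref{thm-B} and its proof, $X_h$ is a simple fibration of height $h$ with the same cameral cover as $X_1$, and it is dominated by $X_1$. This gives \eqref{A3}, and together with Theorem \ref{thm-prokhorov} it gives \eqref{A1}.

The period of any fiber of $X_h$ kills at most one pair of opposite roots. By Theorem \ref{thm-torelli}, the fibers have at most one node. Proposition \ref{prop-rigid} now gives \eqref{A2} and superrigidity for $h\geq4$.

For $h,h'\geq4$, a birational map $X_h\dashrightarrow X_{h'}$ induces an isomorphism of the generic fibers over an automorphism of $\PP^1$. By Lemma \ref{lem-unique} it is an isomorphism. Comparing $K^3$ gives $h=h'$. The automorphisms of $X_h$ over $\PP^1$ form a finite group, because the generic fiber has finitely many automorphisms. The induced automorphisms of $\PP^1$ preserve the branch locus of the cameral cover. This locus has more than two points, since $W$ is not cyclic. So $\operatorname{Aut}X_h$ is finite, which proves \eqref{A4}.
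\end{proof}

\begin{remark}
By Bertini's theorem, a general change of the coefficient $g_6$ deforms $X_h$ to a non-singular fibration. So the $X_h$ are degenerations, within the class of Mori fiber spaces, of the non-singular fibrations studied in \cite{Pukhlikov}.
\end{remark}

\section{The primitive height}
\label{sec-6}

We now determine how far the construction of \S\ref{sec-3} can be reversed. Fix a simple cover $p\colon C\to\PP^1$ with $b$ branch points. In the classical topology, put
\[
\VVV=(p_*\Lambda)^W,\qquad M=H^1(\PP^1,\VVV).
\]
The form on $\Lambda$ and the cup product give an alternating form $\langle\ ,\ \rangle$ on $M$ with values in $H^2(\PP^1,\ZZ)=\ZZ$.

\begin{lem}
\label{lem-lattice}
The group $M$ is free of rank $b-16$, and $\langle\ ,\ \rangle$ is unimodular.
\end{lem}

\begin{proof}
Let $Q\subset\PP^1$ be the complement of the branch points. The sheaf $\VVV$ is the direct image of a local system on $Q$. It has rank $8$ on $Q$ and rank $7$ at the branch points, so its Euler characteristic is $16-b$. The groups $H^0$ and $H^2$ have rank $0$, since $\Lambda^W=0$. This gives the rank of $M$.

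Let $s_{\alpha_1},\ldots,s_{\alpha_b}$ be the local monodromies. We have $(s_{\alpha_i}-1)\Lambda=\ZZ\alpha_i$, and
\[
M=\operatorname{Im}\big(H^1_c(Q,\VVV)\to H^1(Q,\VVV)\big)
=\operatorname{Ker}\Big(H^1(Q,\VVV)\to\bigoplus_{i=1}^b\Lambda/\ZZ\alpha_i\Big).
\]
The group $H^1(Q,\VVV)$ is torsion free, because $(\Lambda\otimes\QQ/\ZZ)^W=0$. The groups $\Lambda/\ZZ\alpha_i$ are also torsion free. Hence $M$ is a free direct summand of $H^1(Q,\VVV)$, and every functional $M\to\ZZ$ extends to $H^1(Q,\VVV)$. By Poincar\'e duality, the extension is the cup product with a class in $H^1_c(Q,\VVV)$. The image of this class in $M$ represents the given functional. So the form is unimodular.
\end{proof}

The space $M\otimes\CC=(H^1(C,\CC)\otimes\Lambda)^W$ is the direct sum of the subspace
\[
M^{1,0}=(H^0(C,\Omega^1_C)\otimes\Lambda)^W
\]
and its complex conjugate.

\begin{lem}
\label{lem-classes}
Let $F=\CC/\Gamma$, where $\Gamma=\ZZ\gamma_1\oplus\ZZ\gamma_2$. The map $\omega\mapsto[d\omega]$ identifies the group of $W$-equivariant morphisms $C\to A_F$ with $(M\otimes\Gamma)\cap M^{1,0}$. If $\omega\neq0$ and
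\[
[d\omega]=m_1\otimes\gamma_1+m_2\otimes\gamma_2,
\]
then $X(\omega)$ has height $|\langle m_1,m_2\rangle|$.
\end{lem}

\begin{proof}
Let $\mathscr E$ and $\mathscr A$ be the sheaves on $\PP^1$ of $W$-equivariant holomorphic maps from preimages of open sets to $\Lambda\otimes\CC$ and to $A_F$, respectively. The sequence
\[
0\longrightarrow\VVV\otimes\Gamma\longrightarrow\mathscr E\longrightarrow\mathscr A\longrightarrow0
\]
is exact. Only surjectivity at a branch point needs a check. At a point of $C$ fixed by $s_\alpha$, an equivariant map takes its value in the connected group \eqref{eq-mirror}. This value lifts to a vector of $\Lambda\otimes\CC$ fixed by $s_\alpha$. The local lift of the map through this vector is unique, hence equivariant.

We have $H^0(\mathscr E)=(\Lambda\otimes\CC)^W=0$. So $H^0(\mathscr A)$ is the kernel of
\[
M\otimes\Gamma\longrightarrow H^1(\mathscr E)=(H^1(C,\OOO_C)\otimes\Lambda)^W,
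\]
which is $(M\otimes\Gamma)\cap M^{1,0}$. Up to sign, the connecting homomorphism sends $\omega$ to $[d\omega]$.

By the definition of $\Theta_F$, the class $\omega^*\Theta_F$ is, up to sign, the cup product of $p^*m_1$ and $p^*m_2$. Its degree is $\pm|W|\langle m_1,m_2\rangle$. Now apply Proposition \ref{prop-dictionary}\eqref{D2}.
\end{proof}

The height is positive, so $m_1$ and $m_2$ are linearly independent.

\begin{defin}
Let $X$ be a simple fibration with period map $\omega$, and let $m_1,m_2$ be as in Lemma \ref{lem-classes}. Let $e_1,e_2$ be a basis of the lattice $M\cap(\QQ m_1+\QQ m_2)$. The \emph{primitive height} of $X$ is $h_0=|\langle e_1,e_2\rangle|$.
\end{defin}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Write $[d\omega]=e_1\otimes\delta_1+e_2\otimes\delta_2$. Then $\Gamma_0=\ZZ\delta_1+\ZZ\delta_2$ is a subgroup of finite index in $\Gamma$. Put $F_0=\CC/\Gamma_0$, and let $\varphi\colon F_0\to F$ be the natural isogeny. By Lemma \ref{lem-classes} there is an equivariant morphism $\omega_0\colon C\to A_{F_0}$ with $[d\omega_0]=[d\omega]$. By the same lemma, $\omega=\varphi\circ\omega_0$, and $X_0=X(\omega_0)$ has height $h_0$. By Theorem \ref{thm-B} and its proof, $X_0$ dominates $X(\omega)$. By Proposition \ref{prop-dictionary}\eqref{D3}, the latter has the same generic fiber as $X$. This proves \eqref{C1}.

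Let $h_0=1$, and let $V$ be the double Veronese cone associated with $X_0$. Suppose that $V$ is smooth. Then $X_0$ is smooth, and its Euler number equals that of $V$. This number is $-38$, since $h^{1,2}(V)=21$; see \cite[\S12.2]{IP}. A fiber of $X_0$ with total Milnor number $\mu$ has Euler number $11-\mu$. Hence the Milnor numbers of all the fibers add up to $22+38=60$.

As $X_0$ is smooth, the local monodromy of a singular fiber is a Coxeter element of its root system, so its fixed subspace has codimension $\mu$. Since $X_0$ is simple, every singular fiber has $\mu=1$ and non-trivial monodromy. Thus $b=60$. So if $b\neq60$, then $V$ is singular, and Theorem \ref{thm-prokhorov} gives \eqref{C2}.

The classes $m_1,m_2$ are independent, so $b\geq18$ by Lemma \ref{lem-lattice}. If $b=18$, then $e_1,e_2$ is a basis of the unimodular lattice $M$. Hence $h_0=1$, and $X$ is unirational by \eqref{C2}.

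Finally, simple covers with $b=18$ exist. By the Riemann existence theorem we may take the local monodromies
\[
s_1,s_1,\ s_2,s_2,\ \ldots,\ s_8,s_8,\ s_1,s_1,
\]
where $s_1,\ldots,s_8$ are the simple reflections. For any such cover, $M^{1,0}$ is a line spanned by a vector $e_1\otimes\delta_1+e_2\otimes\delta_2$, where $e_1,e_2$ is a basis of $M$. This line is not real, so $\delta_1,\delta_2$ generate a lattice in $\CC$. Lemma \ref{lem-classes} gives a simple fibration of height $1$ with this cameral cover, and Theorem \ref{thm-B} gives one of every height. This completes the proof of \eqref{C3}.
\end{proof}

\end{document}
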